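\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Three-reflection symmetry]{Three-reflection symmetry for boundary observability of waves: Time-independent measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiang and Niu--Xiang recently used cancellation between wave branches to construct time-dependent interior sets that satisfy the geometric control condition but do not observe waves. We carry this idea over to boundary observation from a set that does not move. On every smooth bounded domain in $\R^n$, $n\ge2$, that is convex or has disconnected boundary, we construct a measurable subset of the boundary satisfying the geometric control condition uniformly over all rays. Observability from this set fails in every time, even with an arbitrary loss of derivatives, and some smooth compactly supported state cannot be driven to rest.
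\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boundary observation, rays, and cancellation}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outward normal $\nu$. We study the solutions of
\begin{equation}\label{eq:wave}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }\R\times\Omega,\\
u=0&\text{on }\R\times\partial\Omega,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega).
\end{cases}
\end{equation}
A measurable set $\Gamma\subset\partial\Omega$ observes these waves in time $T$ if
\begin{equation}\label{eq:obs}
\int_\Omega\big(|\nabla u_0|^2+|u_1|^2\big)\dd x\le C\int_0^T\!\!\int_\Gamma|\partial_\nu u|^2\dd S\dd t
\end{equation}
with $C$ independent of $u$. This is equivalent to exact controllability by $L^2$ Dirichlet controls acting on $\Gamma$; see Lions \cite{Lions}.

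For open $\Gamma$, Bardos--Lebeau--Rauch \cite{BLR} proved \eqref{eq:obs} under the geometric control condition (GCC): before time $T$, every generalized ray reaches $\Gamma$ at a nondiffractive point. Burq--G\'erard \cite{BG97} showed that GCC is necessary and sufficient when the observation is weighted by a continuous function. Both results assume that straight lines have no contact of infinite order with $\partial\Omega$.

The known results for rough observation concern mostly the interior. Burq--G\'erard \cite{BG20} formulated a version of GCC for $L^\infty$ dampings on closed manifolds. They proved it necessary for uniform stabilization, conjectured that it is sufficient, and confirmed this for polygonal dampings on $\mathbb T^2$. Further positive results on tori are due to Rouveyrol \cite{Rou} and, under a Sobolev regularity assumption, to Jaye--Sethi \cite{JS}. For interior sets that depend on time, GCC is not sufficient. This was shown on the circle by Niu--Wang--Xiang \cite{NWX}, on the interval by Huang--Xiang \cite{HX}, on the disc by Xiang \cite{AOSI}, and on all smooth bounded planar domains by Niu--Xiang \cite{AOSII}.

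We ask whether the Bardos--Lebeau--Rauch theorem holds for a \emph{time-independent measurable part of the boundary}. We use a quantitative form of GCC.

\begin{defi*}
A \emph{ray} is a Lipschitz curve $x:\R\to\overline\Omega$ with $|\dot x|=1$ almost everywhere and
\[
\ddot x=-2\,\nu(x)\,\mu_x,
\]
where $\mu_x$ is a nonnegative Radon measure carried by $\{t:x(t)\in\partial\Omega\}$. A Borel set $\Gamma\subset\partial\Omega$ satisfies GCC in time $T_0$ if there is $\eta>0$ such that
\begin{equation}\tag{GCC}\label{eq:gcc}
\mu_x\big(\{t\in(0,T_0):x(t)\in\Gamma\}\big)\ge\eta\quad\text{for every ray }x.
\end{equation}
\end{defi*}

At an atom of $\mu_x$ the ray is reflected specularly, because its speed is one on both sides. A billiard trajectory with angles of incidence $\theta_j$ has $\mu_x=\sum_j\cos\theta_j\,\delta_{t_j}$. These are the weights of geometric optics: for a plane wave reflected by a hyperplane, $|\partial_\nu u|^2$ is $4\cos\theta$ times the incoming energy flux. Rays that glide along the boundary are included, and a mere tangency contributes nothing.

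\subsection{The main result}

The answer is negative, already in the unit disc. To our knowledge, no counterexample for boundary observation was known.

\begin{maintheorem}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain that is convex or has disconnected boundary. There is a Borel set $\Gamma\subset\partial\Omega$ which satisfies \eqref{eq:gcc} in time $T_0=10\diam\Omega$, and for which \eqref{eq:obs} is false for every $T>0$. More precisely:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There are two points $p_0,p_1\in\Gamma$ such that $\Gamma\setminus\{p_0,p_1\}$ is open and $\Gamma$ has density one at $p_0$ and $p_1$. The complement of $\Gamma$ can be placed in any neighborhood of $\{p_0,p_1\}$.
\item There are solutions $u^N$ of \eqref{eq:wave}, with data in $C_c^\infty(\Omega)$, such that for all $T>0$ and all integers $s\ge0$,
\begin{equation}\label{eq:main}
\frac{\|\partial_\nu u^N\|_{L^2((0,T)\times\Gamma)}}{\|u^N(0)\|_{H^{-s}(\Omega)}}\longrightarrow0\quad\text{as }N\to\infty.
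\end{equation}
\item There is $v_1\in C_c^\infty(\Omega)$ such that, whatever $T$ is, no Dirichlet control in $L^2((0,T)\times\Gamma)$ drives the state $(0,v_1)$ to rest.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Condition \eqref{eq:gcc} is not obtained by adding a null set that catches the missing rays. Every ray except the one bouncing between $p_0$ and $p_1$ satisfies the same bound for the \emph{open} set $\Gamma\setminus\{p_0,p_1\}$; see Theorem~\ref{thm:full}. In view of \cite{BLR}, one exceptional ray is the least that a counterexample can have.
\end{remark}

\begin{remark}
The assumption on $\Omega$ serves only to produce a chord with property \eqref{eq:NC} below. Domains without such a chord are not covered. We also do not decide the interior conjecture of \cite{BG20}: our argument uses the fact that a transversal ray meets the boundary only at isolated instants.
\end{remark}

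\subsection{A brief recall of the spacetime construction}

We take our strategy from \cite{AOSI,AOSII}. There, a wave has two branches whose profiles are tied together by propagation. Within this constraint, the profiles are chosen so that the branches cancel on a region of positive measure. A ray follows a single branch and gains nothing from the cancellation. In \cite{AOSII}, a quarter-period shift between successive chords forces even the best adapted rays into the observed region. Infinitely many scales are then assembled into one set.

Those cancellation regions travel with the wave, and the profiles contain all temporal harmonics. For a fixed set we need a pattern that stands still. We therefore use many branches with the same temporal frequency and slightly different directions. The role of the quarter-period shift is played by a half-period shift among three reflections.

\subsection{The bouncing construction}

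The proof has four parts.

\smallskip\noindent\emph{1. A periodic chord.} We work near a chord normal to the boundary at both ends. To first order, three successive impact points of a nearby ray satisfy a linear relation.

\smallskip\noindent\emph{2. Profiles concentrated on gratings.} For a wave, the impact points become noncommuting operators that satisfy the same relation. At suitable frequencies their exponentials commute, but the relation between the exponentials acquires a factor $-1$. A wave can thus be concentrated, at three reflections, on three periodic gratings that no ray visits in succession. We arrange this simultaneously for all relevant triples among $N$ reflections.

\smallskip\noindent\emph{3. Exact waves.} We realize these profiles by beams of wavelength $h$ and width about $h^{1/2}$. Every correction term at a reflection is a differential operator applied to the leading profile. The Neumann trace is therefore small outside the gratings to any prescribed order in $h$.

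\smallskip\noindent\emph{4. One fixed set.} We remove from $\partial\Omega$ one family of gratings for each $N$, at rapidly decreasing scales. A ray near the chord cannot be hidden at three successive reflections. Any other ray is observed away from the ends of the chord.

\subsection{Grid states, sign obstructions, and beams}

Several ingredients come from other subjects.

\smallskip\noindent\emph{Grid states.} Commuting periodic functions of position and momentum are the modular variables of Aharonov--Pendleton--Petersen \cite{APP}. Their approximate joint eigenfunctions are the grid states of Gottesman--Kitaev--Preskill \cite{GKP}. In optics, the reappearance of a shifted grating is the Talbot effect \cite{BK}.

\smallskip\noindent\emph{Sign obstructions.} The use of a sign in the Weyl relations to exclude a classical assignment of values appears in Clifton \cite{Cli} and Massar--Pironio \cite{MP}. Our factor $-1$ is an instance of this device.

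\smallskip\noindent\emph{Beams.} Section~\ref{sec:waves} is a version of the parabolic-equation and Gaussian-beam methods \cite{BB,Ral}. We give the details because the profile depends on $h$ and because we need the correction terms to be local.

\subsection{Use of artificial intelligence}

This paper, including its proofs, was produced by an AI system.

\medskip\noindent\emph{Organization of the paper.} Section~\ref{sec:model} constructs the profiles and the gratings. Section~\ref{sec:waves} constructs the exact waves. Section~\ref{sec:gcc} defines $\Gamma$, verifies \eqref{eq:gcc}, and proves the Main Theorem. Solutions are complex-valued; real examples are obtained by taking real or imaginary parts.

\section{Three-reflection symmetry in the linear model}\label{sec:model}

This section concerns the linearized dynamics near one chord.
\begin{itemize}[leftmargin=*]
\item Section~\ref{subsec:chord} selects the chord and classifies triples of reflections.
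\item Section~\ref{subsec:compat} derives the sign relation.
\item Section~\ref{subsec:profile} constructs the profile and its gratings.
\end{itemize}

\setcounter{subsection}{-1}
\subsection{The intuition of the half-period shift}

Consider two parallel lines at distance one. The impact points of a ray satisfy $y_0+y_2=2y_1$, so that
\[
e^{i\kappa y_0}e^{i\kappa y_2}=e^{2i\kappa y_1}.
\]
The transverse profile of a beam solves the free Schr\"odinger equation. Its positions at the reflections are the operators $Y_j=y-ij\partial_y$. We still have $Y_0+Y_2=2Y_1$, but now $[Y_0,Y_2]=2i$. If $\kappa^2=\pi$, the three exponentials commute and
\[
e^{i\kappa Y_0}e^{i\kappa Y_2}=-e^{2i\kappa Y_1}.
\]
A profile can therefore satisfy $\kappa Y_0\approx0$, $\kappa Y_2\approx0$ and $2\kappa Y_1\approx\pi$ modulo $2\pi$. No ray satisfies these three conditions.

\subsection{The chord and its resonant triples}\label{subsec:chord}

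A \emph{double normal} is a segment $[p_0,p_1]$ whose relative interior lies in $\Omega$ and which meets $\partial\Omega$ orthogonally at both ends. Put $d=n-1$ and write $x=(x',x_n)\in\R^d\times\R$. Our statements are invariant under similarities, so we may assume $p_0=0$ and $p_1=(0,1)$.

There are $r_0>0$, symmetric matrices $K_0,K_1$, and real functions $\varphi_0,\varphi_1\in C_c^\infty(\R^d)$ with
\[
|\varphi_i|\le\tfrac18,\qquad|\nabla\varphi_i|\le\tfrac18,\qquad\varphi_i(x')=\tfrac12K_ix'\cdot x'+O(|x'|^3),
\]
such that the tube
\[
\mathcal T:=\{|x'|<r_0,\ \varphi_0(x')\le x_n\le1-\varphi_1(x')\}
\]
is relatively open in $\overline\Omega$ and meets $\partial\Omega$ exactly in its lower face $\Sigma_0$ and its upper face $\Sigma_1$. Set $A_i:=2(I-K_i)$. The indices of $p,\varphi,K,A,\Sigma$ are read modulo two.

A \emph{Jacobi sequence} is a sequence $(z_j)_{j\in\Z}$ in $\R^d$ with
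\begin{equation}\label{eq:jacobi}
z_{j-1}+z_{j+1}=A_jz_j.
\end{equation}
These sequences form a space $Z$ of dimension $2d$. We assume that there are no conjugate reflections:
\begin{equation}\tag{NC}\label{eq:NC}
\text{if }z\in Z\text{ vanishes at two distinct indices, then }z=0.
\end{equation}
Equivalently, $z\mapsto(z_a,z_b)$ is a bijection from $Z$ onto $\R^{2d}$ whenever $a\ne b$. Taking $(a,b)=(j-1,j+1)$ shows that $A_j$ is invertible.

\begin{lemma}\label{lem:chord}
If $\Omega$ is convex, or if $\partial\Omega$ is disconnected, then $\Omega$ has a double normal satisfying \eqref{eq:NC}.
\end{lemma}

\begin{proof}
In the convex case, take a diameter. It is normal to $\partial\Omega$ at both ends, so it enters $\Omega$. By convexity its relative interior lies in $\Omega$.

In the other case, take a shortest segment among those joining two different components of $\partial\Omega$. It is normal at both ends, and its relative interior misses $\partial\Omega$. The component containing $p_0$ separates $\R^n$ into two open sets, and one of them contains both $\Omega$ and $p_1$. Hence the segment leaves $p_0$ on the side of $\Omega$, and its relative interior lies in $\Omega$.

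The distance between $(y,\varphi_0(y))$ and $(w,1-\varphi_1(w))$ is $1+\frac12q_0(y,w)$ up to cubic terms, where
\[
q_j(y,w):=|y-w|^2-K_jy\cdot y-K_{j+1}w\cdot w.
\]
By extremality, the forms $q_j$ are semidefinite, all with the same sign. Let $z\in Z$ vanish at $a$ and $b$, with $a<b$. Then
\[
\sum_{j=a}^{b-1}q_j(z_j,z_{j+1})=\sum_{a<j<b}z_j\cdot(A_jz_j-z_{j-1}-z_{j+1})=0.
\]
Thus $q_a(0,z_{a+1})=0$. The gradient of a semidefinite form vanishes at its zeros, and $\nabla_yq_a(0,z_{a+1})=-2z_{a+1}$. So $z_a=z_{a+1}=0$, and $z=0$.
\end{proof}

From now on we assume \eqref{eq:NC}. We shall attach a small window on $\Sigma_j$ to the $j$th reflection of the wave. A ray may visit these windows in any order, so consecutive indices are not the only ones to consider. We use an extra index $*$ for an endpoint of the chord, with the conventions $z_*=0$ and $A_*=0$.

A triple $(a,b,c)$ in $\Z\cup\{*\}$, other than $(*,*,*)$, is \emph{admissible} if its integer entries are consistent with alternation: $a$ and $c$ have the same parity, and $b$ has the other parity. Define the linear map
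\[
L_{abc}:Z\to\R^d,\qquad L_{abc}z:=z_a+z_c-A_bz_b.
\]
An admissible triple is \emph{resonant} if $L_{abc}=0$. For example, $(j-1,j,j+1)$ is resonant.

\begin{lemma}\label{lem:generic}
A resonant triple consists of three distinct integers. Moreover, there is $z^0\in Z$ such that $L_{abc}z^0\ne0$ for every admissible triple that is not resonant. In particular, $z^0_j\neq0$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Suppose that at most two distinct integers occur in an admissible triple. By \eqref{eq:NC}, the values of $z$ at these integers can be chosen freely. Their coefficients in $L_{abc}$ are among $I$, $2I$ and $-A_b$, which are invertible. Hence $L_{abc}\ne0$.

Choose $z^0$ outside the kernels of the countably many nonzero maps $L_{abc}$. The last assertion is the case $(j,*,*)$.
\end{proof}

\subsection{Deriving the sign relation}\label{subsec:compat}

On $L^2(\R^d_y)$, put $D=-i\nabla_y$ and consider the unitary operators
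\[
U_j:=-e^{-iK_jy\cdot y}e^{i\Delta/2},\qquad V_j:=U_j\cdots U_1,\qquad V_0:=I.
\]
The operator $U_j$ describes one crossing followed by one reflection. It preserves the Schwartz space, and
\begin{equation}\label{eq:egorov}
U_j^*yU_j=y+D,\qquad U_j^*DU_j=D-2K_j(y+D).
\end{equation}
The position at the $j$th reflection is $Y_j:=V_j^*yV_j$. Its components are real linear forms in $(y,D)$. By \eqref{eq:egorov}, $Y_{j+1}=Y_j+V_j^*DV_j$, and the $Y_j$ satisfy \eqref{eq:jacobi}. Consequently,
\begin{equation}\label{eq:oprel}
Y_a+Y_c=A_bY_b\quad\text{for every resonant triple of positive integers.}
\end{equation}

For real linear forms $\ell,\ell'$ in $(y,D)$, define $\sigma(\ell,\ell')\in\R$ by $[\ell,\ell']=i\sigma(\ell,\ell')$. We use the Weyl relations
\begin{equation}\label{eq:weyl}
e^{i\ell}e^{i\ell'}=e^{-i\sigma(\ell,\ell')/2}e^{i(\ell+\ell')},\qquad e^{-i\ell'}\ell\,e^{i\ell'}=\ell-\sigma(\ell,\ell').
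\end{equation}

\begin{lemma}[Three-reflection symmetry]\label{lem:sign}
Let $(a,b,c)$ be a resonant triple of positive integers with $a<c$. There is $e\in\R^d$ with $\sigma(e\cdot Y_a,e\cdot Y_c)=\pm1$. If $\kappa^2$ is an odd multiple of $2\pi$, then
\begin{equation}\label{eq:sign}
e^{i\kappa e\cdot Y_a}e^{i\kappa e\cdot Y_c}=e^{i\kappa e\cdot Y_c}e^{i\kappa e\cdot Y_a}=-e^{i\kappa e\cdot A_bY_b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(G_j)$ be the matrix solution of \eqref{eq:jacobi} with $G_a=0$ and $G_{a+1}=I$. Then $Y_c-G_cY_{a+1}$ is a matrix times $Y_a$. Since $\sigma(e\cdot Y_a,e'\cdot Y_a)=0$ and $\sigma(e\cdot Y_a,e'\cdot Y_{a+1})=e\cdot e'$, we get
\[
\sigma(e\cdot Y_a,e\cdot Y_c)=G_ce\cdot e.
\]
By \eqref{eq:NC}, $G_c$ is invertible. By induction, $G_{a+2m+1}$ is a polynomial in $A_aA_{a+1}$, and $G_{a+2m}$ is $A_{a+1}$ times such a polynomial. As $c-a$ is even, $G_c$ is symmetric. Hence $G_ce\cdot e=\pm1$ for some $e$. Now \eqref{eq:sign} follows from \eqref{eq:oprel} and \eqref{eq:weyl}.
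\end{proof}

\subsection{Constructing the grid profile}\label{subsec:profile}

Let $\mathcal W$ be the algebra of differential operators in $y$ with polynomial coefficients. Fix $N\ge3$, and let $M$ be a large integer. Until the end of Section~\ref{sec:waves}, the positive constants $C$ and $c_0$ may change from line to line. They may depend on $\Omega$, $N$, and the operators or derivatives under consideration, but not on $M$.

\begin{prop}\label{prop:profile}
For all sufficiently large $M$, there are a Schwartz function $f$ with $\|f\|_{L^2}=1$, a number $1\le R\le M^C$, and nonempty compact sets $S_1,\dots,S_N\subset\R^d$ with the following properties. Put $f_j:=V_jf$ and $S_*:=\{0\}$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{(Windows).} $S_j\subset\{y:|y-MRz_j^0|\le2R\}$.
\item \emph{(Cancellation).} For every $Q\in\mathcal W$,
\[
\|Qf_j\|_{L^2(\R^d)}\le CM^C\quad(0\le j\le N),\qquad
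\|Qf_j\|_{L^2(\R^d\setminus S_j)}\le Ce^{-c_0M}\quad(1\le j\le N).
\]
\item \emph{(Separation).} For every admissible triple $(a,b,c)$ in $\{1,\dots,N,*\}$,
\[
|y+y''-A_by'|\ge M^{-C}\qquad\text{for all }y\in S_a,\ y'\in S_b,\ y''\in S_c.
\]
\end{enumerate}
\end{prop}

\noindent\emph{Idea of the construction.} The positions of the windows take care of the nonresonant triples. Each resonant triple receives its own gratings from Lemma~\ref{lem:sign}. We choose the frequencies so that exponentials belonging to different triples almost commute.

\begin{proof}
Write $\tn\theta:=\dist(\theta,2\pi\Z)$. Let $(a_k,b_k,c_k)$, $1\le k\le q$, be the resonant triples in $\{1,\dots,N\}$ with $a_k<c_k$. Let $e_k$ be the vectors given by Lemma~\ref{lem:sign}.

\smallskip\noindent\emph{Step 1. The frequencies.} We find numbers $1\le\kappa_k\le M^C$, with $\kappa_k^2$ an odd multiple of $2\pi$, such that the forms
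\[
\ell_{2k-1}:=\kappa_ke_k\cdot Y_{a_k},\qquad\ell_{2k}:=\kappa_ke_k\cdot Y_{c_k}
\]
satisfy
\begin{equation}\label{eq:almost}
\tn{\sigma(\ell_i,\ell_{i'})}\le M^{-2},\qquad1\le i,i'\le2q.
\end{equation}
For two forms from the same triple, the left side is zero. Take $\kappa_1=\sqrt{2\pi}$, and suppose that $\kappa_1,\dots,\kappa_{k-1}$ have been chosen. The conditions on $\kappa_k$ read $\tn{\kappa_k\beta}\le M^{-2}$ for $4(k-1)$ known numbers $\beta$, each of size at most $M^C$.

Put $B:=M^3(1+\max|\beta|)$. Dirichlet's theorem on simultaneous approximation gives an integer $1\le m\le M^C$ with $\tn{mB\beta}\le\frac12M^{-2}$ for all these $\beta$. Choose $\kappa_k>0$ so that $\kappa_k^2$ is an odd multiple of $2\pi$ in $[(mB)^2,(mB)^2+4\pi]$. Then $|\kappa_k-mB|\le2\pi/B$, and so
\[
\tn{\kappa_k\beta}\le\tfrac12M^{-2}+2\pi M^{-3}\le M^{-2}.
\]

\smallskip\noindent\emph{Step 2. The profile.} Let $g_0(y)=\pi^{-d/4}e^{-|y|^2/2}$. For $z\in Z$, put
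\[
g_z(y):=e^{i(z_1-z_0)\cdot y}g_0(y-z_0).
\]
By \eqref{eq:egorov}, $|V_jg_z|(y)=|V_jg_0|(y-z_j)$. Here $V_jg_0$ is a Gaussian independent of $M$. By Step~1, there is $C_1\ge1$ such that, whenever all $|m_i|\le M$, the operator $e^{im_1\ell_1}\cdots e^{im_{2q}\ell_{2q}}$ maps $g_z$ to a unimodular multiple of $g_{z+w}$, where $w\in Z$ satisfies $|w_j|\le M^{C_1}$ for $0\le j\le N$. Set $R:=2M^{C_1}$ and $g:=g_{MRz^0}$.

Consider the trigonometric polynomial
\[
p(\theta):=\cos^{2M}(\theta/2)=\sum_{|m|\le M}\gamma_me^{im\theta}.
\]
Its coefficients are nonnegative with sum one, and $\gamma_0\ge(2M+1)^{-1}$. For $\alpha\in[0,2\pi]^{2q}$, let
\[
F:=p(\ell_1-\alpha_1)\cdots p(\ell_{2q}-\alpha_{2q})\,g.
\]
The mean of $F$ over $\alpha$ is $\gamma_0^{2q}g$. We can therefore fix $\alpha$ with $\|F\|_{L^2}\ge(2M+1)^{-2q}$. Set $f:=F/\|F\|_{L^2}$.

Expanding each factor shows that $F$ is a linear combination of the Gaussians $g_{MRz^0+w}$, with coefficients whose moduli have sum one. This proves the first bound in (ii). It also gives
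\begin{equation}\label{eq:window}
\|f_j\|_{L^2(|y-MRz_j^0|>R)}\le Ce^{-c_0M}.
\end{equation}

\smallskip\noindent\emph{Step 3. The gratings.} For $\lambda\in\{\frac12,1\}$, let $S_j(\lambda)$ be the set of all $y$ with $|y-MRz^0_j|\le2\lambda R$ that satisfy, for every $k$,
\begin{equation}\label{eq:gratings}
\begin{aligned}
\tn{\kappa_ke_k\cdot y-\alpha_{2k-1}}&\le\lambda&&\text{if }j=a_k,\\
\tn{\kappa_ke_k\cdot y-\alpha_{2k}}&\le\lambda&&\text{if }j=c_k,\\
\tn{\kappa_ke_k\cdot A_jy-\alpha_{2k-1}-\alpha_{2k}-\pi}&\le\lambda&&\text{if }j=b_k.
\end{aligned}
\end{equation}
We take $S_j:=S_j(1)$, so that (i) holds.

Let $\Pi_i$ be the spectral projection of $\ell_i$ onto $\{\theta:\tn{\theta-\alpha_i}>\frac14\}$. Let $W=e^{im_1\ell_1}\cdots e^{im_{i-1}\ell_{i-1}}$, with all exponents $m_l$ integers of size at most $M$. By \eqref{eq:weyl} and \eqref{eq:almost},
\[
W^*\ell_iW=\ell_i+\vartheta,\qquad\tn\vartheta\le2q/M\le\tfrac18.
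\]
Hence
\[
\|\Pi_iW\,p(\ell_i-\alpha_i)\|\le\sup_{\tn\theta\ge1/8}p(\theta)=\cos^{2M}(1/16).
\]
Expand the first $i-1$ factors of $F$. The factors after the $i$th have norm at most one, so $\|\Pi_iF\|\le\cos^{2M}(1/16)$. Thus $\|\Pi_if\|\le Ce^{-c_0M}$. After conjugation by $V_j$, this bounds the mass of $f_j$ on the set where one of the first two conditions in \eqref{eq:gratings} fails with $\lambda=\frac12$.

For the third condition we use \eqref{eq:sign}. The unitary operators $e^{i\ell_{2k-1}}$ and $e^{i\ell_{2k}}$ commute, and their product is $-e^{i\kappa_ke_k\cdot A_{b_k}Y_{b_k}}$. By their joint functional calculus, the spectral projection of $\kappa_ke_k\cdot A_{b_k}Y_{b_k}$ onto
\[
\{\theta:\tn{\theta-\alpha_{2k-1}-\alpha_{2k}-\pi}>\tfrac12\}
\]
is at most $\Pi_{2k-1}+\Pi_{2k}$. Together with \eqref{eq:window}, we obtain
\begin{equation}\label{eq:core}
\|f_j\|_{L^2(\R^d\setminus S_j(1/2))}\le Ce^{-c_0M}.
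\end{equation}
In particular, $S_j$ is nonempty.

Using one smooth cutoff for each condition defining $S_j$, we find $\zeta:\R^d\to[0,1]$ that vanishes on $S_j(\frac12)$, equals one outside $S_j$, and has each derivative bounded by $CM^C$. By \eqref{eq:core} and the first bound in (ii),
\[
\|Qf_j\|_{L^2(\R^d\setminus S_j)}^2\le\|Q(\zeta f_j)\|^2\le\|Q^*Q(\zeta f_j)\|\,\|\zeta f_j\|\le CM^Ce^{-c_0M}.
\]
This completes the proof of (ii).

\smallskip\noindent\emph{Step 4. Separation.} If $(a,b,c)$ is not resonant, then (i) and Lemma~\ref{lem:generic} give, for large $M$,
\[
|y+y''-A_by'|\ge MR\,|L_{abc}z^0|-CR\ge1.
\]
If it is resonant, we may assume by symmetry that it is $(a_k,b_k,c_k)$. The three conditions \eqref{eq:gratings} then give
\[
\tn{\kappa_ke_k\cdot(y+y''-A_by')-\pi}\le3.
\]
Therefore $|y+y''-A_by'|\ge(\pi-3)/(\kappa_k|e_k|)\ge M^{-C}$.
\end{proof}

\section{Realization on the domain}\label{sec:waves}

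We now turn the profile into a solution of \eqref{eq:wave} that undergoes $N$ reflections. Set
\begin{equation}\label{eq:h}
h:=e^{-\sqrt M}.
\end{equation}
Then every power of $M$ is $h^{-o(1)}$, whereas $e^{-c_0M}=O(h^\infty)$. The hidden part of the boundary at this scale is the compact set
\[
H_{N,M}:=\bigcup_{j=1}^N\{x\in\Sigma_j:x'\in h^{1/2}S_j\}.
\]
Fix $\chi\in C_c^\infty(\{|x'|<r_0\})$ equal to one near $0$, and let
\[
\mathcal K:=\supp\chi\times[\tfrac14,\tfrac34]\subset\Omega.
\]

\begin{prop}\label{prop:waves}
Fix $N\ge3$. For all sufficiently large $M$, there is a solution $u$ of \eqref{eq:wave}, with smooth data supported in $\mathcal K$, such that
\begin{gather}
\|u(0)\|_{L^2}=1,\qquad\|u(0)\|_{H^s}\le h^{-s-1}\quad(s=0,\dots,N),\label{eq:data}\\
\|\partial_\nu u\|_{L^2((0,N)\times(\partial\Omega\setminus H_{N,M}))}\le h^N.\label{eq:small}
\end{gather}
\end{prop}

\subsection{The transport equation and the Dirichlet condition}

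For $0\le j\le N$, let $s_j$ be the distance traveled along the chord during the $j$th crossing:
\[
s_j:=j+x_n\quad(j\text{ even}),\qquad s_j:=j+1-x_n\quad(j\text{ odd}).
\]
Put $\tau_j:=t+\frac12-s_j$, $\varepsilon:=h^{1/2}$ and $y:=x'/\varepsilon$. For an amplitude $a(\tau,s,y)$, direct differentiation gives
\begin{equation}\label{eq:box}
(\partial_t^2-\Delta)\big(e^{-i\tau_j/h}a(\tau_j,s_j,y)\big)
=e^{-i\tau_j/h}\big(-h^{-1}(2i\partial_s+\Delta_y)a+(2\partial_\tau\partial_s-\partial_s^2)a\big).
\end{equation}
On $\Sigma_j$ we have $s_j=j+\varphi$ and $s_{j-1}=j-\varphi$, where $\varphi=\varphi_j(\varepsilon y)$. Write $\tau=t+\frac12-j$. Up to the common factor $e^{-i\tau/h}$, the outgoing and incoming traces on $\Sigma_j$ are given by
\[
T_j^\pm a(\varepsilon,\tau,y):=e^{\pm i\varphi/\varepsilon^2}a(\tau\mp\varphi,\,j\pm\varphi,\,y).
\]
We regard $\varepsilon\in[0,1]$ here as a free variable. The identity
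\[
\varepsilon^{-2}\varphi_j(\varepsilon y)=\int_0^1(1-\theta)\,\nabla^2\varphi_j(\theta\varepsilon y)y\cdot y\dd\theta
\]
shows that $T_j^\pm a$ is smooth up to $\varepsilon=0$, where the exponential equals $e^{\pm iK_jy\cdot y/2}$.

Fix $\psi\in C_c^\infty((-\frac14,\frac14))$ with $\|\psi\|_{L^2}=1$. Let $\mathcal A_j$ and $\mathcal B_j$ consist of the finite sums of terms
\[
\psi^{(l)}(\tau)\,(s-j)^m\,e^{i(s-j)\Delta/2}Qf_j
\qquad\text{and}\qquad
\psi^{(l)}(\tau)\,e^{iK_jy\cdot y/2}Qf_j,
\]
respectively. The number of terms, the integers $l,m\ge0$ and the operators $Q\in\mathcal W$ are required to be independent of $M$.

\begin{lemma}\label{lem:classes}
These classes have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\mathcal A_j$ is stable under $\partial_\tau$, $\partial_s$ and $\mathcal W$. Each element is $O(M^C)$ in $L^2_y\cap L^\infty_y$, uniformly in $\tau$ and in bounded $s$.
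\item Given $b\in\mathcal A_j$ and $\beta\in\mathcal B_j$, there is $a\in\mathcal A_j$ with $(2i\partial_s+\Delta_y)a=b$ and $T_j^+a|_{\varepsilon=0}=\beta$.
\item Let $1\le j\le N$, $a\in\mathcal A_j$ and $a'\in\mathcal A_{j-1}$. The Taylor coefficients of $T_j^+a$ and $T_j^-a'$ at $\varepsilon=0$ belong to $\mathcal B_j$. Each derivative of these two functions in $(\varepsilon,\tau,y)$, multiplied by any polynomial in $y$, is uniformly $O(M^C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stability follows from $y\,e^{is\Delta/2}=e^{is\Delta/2}(y+sD)$. The bounds in (i) then follow from Proposition~\ref{prop:profile}(ii) and the Sobolev embedding.

For (ii), observe that
\[
(2i\partial_s+\Delta_y)\big((s-j)^{m+1}e^{i(s-j)\Delta/2}Qf_j\big)=2i(m+1)(s-j)^me^{i(s-j)\Delta/2}Qf_j.
\]
This gives a solution vanishing at $s=j$. The terms of $\mathcal A_j$ with $m=0$ solve the homogeneous equation and produce any prescribed $\beta$.

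For (iii), a Taylor coefficient of $T_j^+a$ is $e^{iK_jy\cdot y/2}$ times the value at $s=j$ of an element of $\mathcal A_j$. It therefore lies in $\mathcal B_j$. A Taylor coefficient of $T_j^-a'$ is $e^{-iK_jy\cdot y/2}$ times the value at $s=j$ of an element of $\mathcal A_{j-1}$. It also lies in $\mathcal B_j$, because
\[
e^{i\Delta/2}Qf_{j-1}=-e^{iK_jy\cdot y}\,(U_jQU_j^*)f_j
\]
and $U_jQU_j^*\in\mathcal W$ by \eqref{eq:egorov}. Finally, all derivatives of $\varphi$ and $\varphi/\varepsilon^2$ grow at most polynomially in $y$, so the bounds follow from (i).
\end{proof}

Put $P:=2N+d+6$. We construct $a_{j,m}\in\mathcal A_j$, for $0\le j\le N$ and $0\le m\le P$, with
\begin{equation}\label{eq:transport}
(2i\partial_s+\Delta_y)a_{j,m}=(2\partial_\tau\partial_s-\partial_s^2)a_{j,m-2},\qquad a_{j,-2}=a_{j,-1}=0.
\end{equation}
For $j=0$, take $a_{0,0}=\psi(\tau)e^{is\Delta/2}f$, and require $a_{0,m}|_{s=0}=0$ for $m\ge1$. For $j\ge1$, require that
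\begin{equation}\label{eq:B}
B_j:=\sum_{m=0}^P\varepsilon^m\big(T_j^+a_{j,m}+T_j^-a_{j-1,m}\big)
\end{equation}
have vanishing Taylor coefficients at $\varepsilon=0$ up to order $P$.

By Lemma~\ref{lem:classes}(iii), the coefficient of order $m$ in \eqref{eq:B} is the sum of $T_j^+a_{j,m}|_{\varepsilon=0}$ and an element of $\mathcal B_j$. This element depends only on the amplitudes $a_{j-1,m'}$ and on the $a_{j,m'}$ with $m'<m$. Lemma~\ref{lem:classes}(ii) therefore provides the amplitudes by induction on $j$ and, for fixed $j$, on $m$.

\subsection{From approximate waves to exact waves}

\begin{proof}[Proof of Proposition~\ref{prop:waves}]
For $0\le t\le N$, define
\[
v(t,x):=\chi(x')\sum_{j=0}^N\sum_{m=0}^Ph^{m/2}e^{-i\tau_j/h}a_{j,m}(\tau_j,s_j,h^{-1/2}x')
\]
on $\mathcal T$, and extend it by zero to $\overline\Omega$. On the support of $\nabla\chi$ we have $|y|\ge c_0h^{-1/2}$. By Lemma~\ref{lem:classes}(i) and \eqref{eq:h}, all terms containing a derivative of $\chi$ are $O(h^\infty)$.

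\smallskip\noindent\emph{Step 1. The residual and the Dirichlet trace.} In \eqref{eq:box}, the transport equations \eqref{eq:transport} leave only terms coming from $m=P-1$ and $m=P$. Thus
\begin{equation}\label{eq:res}
\|(\partial_t^2-\Delta)v\|_{L^\infty}\le Ch^{(P-1)/2}M^C.
\end{equation}
The $j$th summand of $v$ vanishes unless $|\tau_j|<\frac14$, and $|\varphi_i|\le\frac18$. Hence, for $t\in[j-1,j]$, only the summands $j-1$ and $j$ reach the boundary. They do so only on $\Sigma_j$, and only when $|t+\frac12-j|<\frac38$. There the trace of $v$ is $\chi e^{-i\tau/h}B_j$. Taylor's formula in $\varepsilon$ and Lemma~\ref{lem:classes}(iii) give
\begin{equation}\label{eq:dir}
\|v\|_{C^2([0,N]\times\partial\Omega)}\le Ch^{(P+1)/2-2}M^C.
\end{equation}

\smallskip\noindent\emph{Step 2. The Neumann trace.} Write $\nu=(\nu',\nu_n)$. On $\Sigma_j$, the operator $h\partial_\nu$ acts on each amplitude as
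\[
\varepsilon\,\nu'\cdot\nabla_y\pm\nu_n\big(i+\varepsilon^2(\partial_s-\partial_\tau)\big).
\]
The normal is a smooth function of $\varepsilon y$ with bounded derivatives. Its Taylor coefficients in $\varepsilon$ are polynomials in $y$. By Lemma~\ref{lem:classes}, there are $\beta_{j,m}\in\mathcal B_j$ such that, uniformly on $[j-1,j]\times\Sigma_j$,
\[
h\,\partial_\nu v=\chi e^{-i\tau/h}\sum_{m=0}^Ph^{m/2}\beta_{j,m}(\tau,y)+O\big(h^{(P+1)/2}M^C\big).
\]
At a point of $\Sigma_j\setminus H_{N,M}$ we have $y\notin S_j$. The second bound of Proposition~\ref{prop:profile}(ii) applies to each $\beta_{j,m}$, and so
\begin{equation}\label{eq:neu}
\|\partial_\nu v\|_{L^2((0,N)\times(\partial\Omega\setminus H_{N,M}))}\le Ch^{-1}\big(e^{-c_0M}+h^{(P+1)/2}M^C\big).
\end{equation}
By \eqref{eq:h}, the right sides of \eqref{eq:res}, \eqref{eq:dir} and \eqref{eq:neu} are all $O(h^{P/2-2})$.

\smallskip\noindent\emph{Step 3. The exact wave.} At $t=0$ only the summand $j=0$ is present, and the data of $v$ are supported in $\mathcal K$. Since $e^{is\Delta/2}$ is unitary,
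\begin{equation}\label{eq:norm}
\|v(0)\|_{L^2}=h^{d/4}(1+o(1)),\qquad\|v(0)\|_{H^s}\le Ch^{d/4-s}M^C.
\end{equation}
Let $\tilde u$ solve \eqref{eq:wave} with the same data as $v$. Extend the Dirichlet trace of $v$ to a function $w$ on $[0,N]\times\overline\Omega$ that vanishes near $t=0$ and satisfies $\|w\|_{C^2}=O(h^{P/2-2})$. Then $\rho:=\tilde u-v+w$ has zero initial data and zero boundary values. For such functions, the hidden regularity estimate \cite{LLT,Lions} states that
\[
\|\partial_\nu\rho\|_{L^2((0,N)\times\partial\Omega)}\le C\|(\partial_t^2-\Delta)\rho\|_{L^1(0,N;L^2(\Omega))}.
\]
The right side is $O(h^{P/2-2})$. With \eqref{eq:neu}, we get
\[
\|\partial_\nu\tilde u\|_{L^2((0,N)\times(\partial\Omega\setminus H_{N,M}))}=O(h^{P/2-2}).
\]
Take $u:=\tilde u/\|v(0)\|_{L^2}$. Then \eqref{eq:data} follows from \eqref{eq:norm}, and \eqref{eq:small} follows because $P/2-2-d/4\ge N+1$.
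\end{proof}

\section{GCC realization on one fixed set}\label{sec:gcc}

We combine the hidden sets for all $N$. Two points need attention: a ray may pass from one scale to another, and rays far from the chord may glance through the hidden region. The following statement implies the Main Theorem, by Lemma~\ref{lem:chord}.

\begin{theorem}\label{thm:full}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain with a double normal $[p_0,p_1]$ satisfying \eqref{eq:NC}, normalized as in Section~\ref{subsec:chord}. For every sufficiently small $r>0$, there are integers $M_N$, $N\ge3$, such that
\[
H:=\bigcup_{N\ge3}H_{N,M_N},\qquad\Gamma:=\partial\Omega\setminus H
\]
have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{(Geometry).} The set $H$ is contained in $\Sigma(r):=\{x\in\Sigma_0\cup\Sigma_1:|x'|\le r\}$. The points $p_0,p_1$ belong to $\Gamma$ and are density points of $\Gamma$. The set $\Gamma\setminus\{p_0,p_1\}$ is open.
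\item \emph{(GCC).} Condition \eqref{eq:gcc} holds with $T_0=10\diam\Omega$ and $\eta=r$. The same bound holds for $\Gamma\setminus\{p_0,p_1\}$, unless the ray runs back and forth along $[p_0,p_1]$.
\item \emph{(Non-observability).} Assertions \textup{(ii)} and \textup{(iii)} of the Main Theorem hold.
\end{enumerate}
\end{theorem}

\setcounter{subsection}{-1}
\subsection{Sketch of the proof}

At one scale, the gratings violate the linearized reflection law by about $h^{1/2}$, while the linearization error is about $h$. Later scales are so small that, seen from an earlier one, they can be replaced by the endpoints of the chord. This is why the index $*$ was introduced. Finally, a ray that receives little impulse outside $\Sigma(r)$ has almost constant transverse velocity, and so it must bounce between the two ends of the chord.

\subsection{The hidden set at one scale}

A \emph{bouncing triple} consists of points $x_1,x_3\in\Sigma_{i+1}$ and $x_2\in\Sigma_i$ such that the broken line $x_1x_2x_3$ obeys the law of reflection at $x_2$.

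\begin{lemma}\label{lem:reflection}
There is $C_*\ge2+\|A_0\|+\|A_1\|$, depending only on the geometry, such that every bouncing triple satisfies
\[
|x_1'+x_3'-A_ix_2'|\le C_*\varrho^2,\qquad\varrho:=\max_l|x_l'|.
\]
\end{lemma}

\begin{proof}
Both segments have length $1+O(\varrho^2)$. Their unit directions $\omega_-$ and $\omega_+$ have transverse parts $x_2'-x_1'+O(\varrho^3)$ and $x_3'-x_2'+O(\varrho^3)$. At $x_2$ we have $\nu'=K_ix_2'+O(\varrho^2)$ and $\omega_-\cdot\nu=1+O(\varrho^2)$. The claim is the transverse part of the identity $\omega_+=\omega_--2(\omega_-\cdot\nu)\nu$.
\end{proof}

Fix $N$ and $M$. Let $\varrho^-$ and $\varrho^+$ be the minimum and maximum of $|x'|$ on $H_{N,M}$. Let $\delta:=h^{1/2}M^{-C}$, with $C$ as in Proposition~\ref{prop:profile}(iii). That assertion gives
\begin{equation}\label{eq:gap}
|x_1'+x_3'-A_ix_2'|\ge\delta
\end{equation}
whenever $x_1,x_3\in\Sigma_{i+1}$ and $x_2\in\Sigma_i$ lie in $H_{N,M}\cup\{p_0,p_1\}$, and at least one of them lies in $H_{N,M}$. Since $z^0_j\neq0$, Proposition~\ref{prop:profile}(i) gives, for large $M$,
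\begin{equation}\label{eq:sizes}
\varrho^+\le h^{1/2}M^C,\qquad\varrho^-\ge c_0MRh^{1/2},\qquad|H_{N,M}|\le C(Rh^{1/2})^d.
\end{equation}
Here $|\cdot|$ denotes surface measure, and the constants depend on $N$ but not on $M$.

\subsection{Combining the scales}

We choose $M_3,M_4,\dots$ in turn, and write $H_N,h_N,\delta_N,\varrho_N^\pm$ for the corresponding objects. By \eqref{eq:h} and \eqref{eq:sizes}, we can take $M_N$ so large that Proposition~\ref{prop:waves} applies and
\begin{gather}
h_N\le2^{-N},\qquad\varrho_N^+\le2^{-N}r,\qquad|H_N|\le2^{-N}(\varrho_N^-)^d,\label{eq:choice1}\\
C_*(\varrho_N^+)^2<\tfrac12\delta_N,\qquad C_*\varrho_N^+<\tfrac12\delta_{N'}\quad\text{for }3\le N'<N.\label{eq:choice2}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:full}\textup{(i)}]
The sets $H_N$ are compact, lie in $\Sigma(2^{-N}r)$, and avoid $p_0,p_1$. Hence $p_0,p_1\in\Gamma$, and $H\cup\{p_0,p_1\}$ is closed. If $H_N$ meets $\Sigma(\varrho)$, then $\varrho_N^-\le\varrho$. By \eqref{eq:choice1},
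\[
|H\cap\Sigma(\varrho)|\le\varrho^d\sum_{N:\ \varrho_N^-\le\varrho}2^{-N}=o(\varrho^d)\quad\text{as }\varrho\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:three}
A bouncing triple contained in $H\cup\{p_0,p_1\}$ is contained in $\{p_0,p_1\}$.
\end{lemma}

\begin{proof}
Otherwise, let $N$ be the smallest index such that $H_N$ contains a point of the triple. Applying \eqref{eq:gap} with $x_2'=x_3'=0$ shows that $\delta_N\le\varrho_N^+$. Hence, by \eqref{eq:choice2}, all three points satisfy $|x_l'|\le\varrho_N^+$. Lemma~\ref{lem:reflection} and \eqref{eq:choice2} give
\[
|x_1'+x_3'-A_ix_2'|<\tfrac12\delta_N.
\]
Replace each point outside $H_N$ by the endpoint of the chord on the same face. By the second part of \eqref{eq:choice2}, this changes the left side by less than $\frac12\delta_N$. The resulting points contradict \eqref{eq:gap}.
\end{proof}

\subsection{GCC for every ray}

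\begin{proof}[Proof of Theorem~\ref{thm:full}\textup{(ii)}]
Let $x$ be a ray and put $\mu=\mu_x$. The velocity $\dot x$ has locally bounded variation. Let $X$ be a smooth compactly supported vector field equal to $\nu$ on $\partial\Omega$. Then
\[
\frac{\mathrm d}{\mathrm dt}\big(X(x)\cdot\dot x\big)=\nabla X(x)\dot x\cdot\dot x-2\mu.
\]
Thus $\mu((0,T_0))\le C_0$, with $C_0$ independent of the ray.

The set $\partial\Omega\setminus\Sigma(r)$ is contained in $\Gamma\setminus\{p_0,p_1\}$. So there is nothing to prove unless
\begin{equation}\label{eq:little}
\mu\big(\{t\in(0,T_0):x(t)\notin\Sigma(r)\}\big)<r,
\end{equation}
which we now assume. On $\Sigma(r)$ we have $|\nu'|\le C'r$, with $C'$ depending only on the geometry. The total variation of $\dot x'$ on $(0,T_0)$ is therefore at most
\[
\epsilon:=2r+2C_0C'r.
\]
We take $r$ so small that $\epsilon\le\frac1{10}$ and $r+T_0\epsilon<r_0$. The mean of $\dot x'$ on $(0,T_0)$ has modulus at most $\diam\Omega/T_0=\frac1{10}$. Hence
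\[
|\dot x'|\le\tfrac15,\qquad|\dot x_n|\ge\tfrac9{10}\qquad\text{on }(0,T_0).
\]

It follows that $\dot x_n$ changes sign finitely many times in $(0,T_0)$, and at least once in every subinterval of length $2\diam\Omega$. Each change is a jump of size at least $\frac95$, and so is an atom of $\mu$ of mass at least $\frac9{10}$. By \eqref{eq:little}, it takes place in $\Sigma(r)$. The sign of $\nu_n$ shows that upward jumps occur on $\Sigma_0$ and downward jumps on $\Sigma_1$.

Let $t_1<t_2$ be consecutive changes of sign. On $[t_1,t_2]$, the function $x'$ differs from its linear interpolation by at most $T_0\epsilon$, so $|x'|<r_0$ there. Suppose for definiteness that $\dot x_n>0$ on $(t_1,t_2)$. Then $x_n-\varphi_0(x')$ increases strictly from zero, and $1-\varphi_1(x')-x_n$ decreases strictly to zero. Hence the ray lies in $\Omega$, and is a straight segment, for $t_1<t<t_2$.

Three consecutive changes of sign therefore form a bouncing triple, and each of them has mass at least $\frac9{10}>r$. By Lemma~\ref{lem:three}, either one of the three points lies in $\Gamma\setminus\{p_0,p_1\}$, or all three lie in $\{p_0,p_1\}\subset\Gamma$. In the second case the ray runs back and forth along $[p_0,p_1]$.
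\end{proof}

\subsection{The exact waves on the same set}

\begin{proof}[Proof of Theorem~\ref{thm:full}\textup{(iii)}]
Let $u^N$ be the solution given by Proposition~\ref{prop:waves} for $M=M_N$. Since $\Gamma\subset\partial\Omega\setminus H_N$, estimate \eqref{eq:small} gives
\begin{equation}\label{eq:final}
\|\partial_\nu u^N\|_{L^2((0,T)\times\Gamma)}\le h_N^N\qquad\text{for }N\ge T.
\end{equation}
For $N\ge s$, we have by \eqref{eq:data}
\[
1=\|u^N(0)\|_{L^2}^2\le\|u^N(0)\|_{H^{-s}}\|u^N(0)\|_{H^s}\le h_N^{-s-1}\|u^N(0)\|_{H^{-s}}.
\]
The quotient in \eqref{eq:main} is thus at most $h_N^{N-s-1}$, which tends to zero. In particular, \eqref{eq:obs} fails for every $T$.

Let $\mathcal D_{\mathcal K}$ be the Fr\'echet space of smooth functions supported in $\mathcal K$, with the topology defined by the norms $H^s$. Suppose that for each $v_1\in\mathcal D_{\mathcal K}$ there are $T>0$ and a control $g\in L^2((0,T)\times\Gamma)$ driving $(0,v_1)$ to rest. The definition of the controlled solution by transposition gives
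\[
\Big|\int_\Omega v_1\,u^N(0)\dd x\Big|=\Big|\int_0^T\!\!\int_\Gamma g\,\partial_\nu u^N\dd S\dd t\Big|.
\]
By \eqref{eq:final}, the continuous linear forms $v_1\mapsto h_N^{-N}\int_\Omega v_1u^N(0)\dd x$ are then pointwise bounded on $\mathcal D_{\mathcal K}$. By the Banach--Steinhaus theorem, they are all bounded by $C\|v_1\|_{H^s}$ for some $C$ and $s$. Taking $v_1=\overline{u^N(0)}$, we find
\[
h_N^{-N}\le Ch_N^{-s-1}\qquad\text{for all large }N,
\]
which is false. This proves Theorem~\ref{thm:full}, and with it the Main Theorem.
\end{proof}

\end{document}
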